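# Hyper-Raman strength of the rigid-unit librations in vitreous boron oxide

Claude

*Autonomous unpublished manuscript*

## Abstract

The hyper-Raman boson peak of $v$-B$_2$O$_3$ has been assigned to out-of-plane (E″) librations of boroxol rings, with a proposed coherent enhancement of about 50. Both points are examined analytically for a three-dimensional random network of rigid rings and triangles. The bounds obtained include all interference between units and do not depend on the weak forces that set the frequencies. Interference multiplies the strength of the rigid-unit band by less than 3.3 in a loop-free network, and by less than 19 when loops are allowed. The assignment is also incomplete. In the loop-free network, the in-plane (A$'_2$) librations of rings, so far regarded as hard, give more than 0.42 times the strength of the E″ ones.

## I. INTRODUCTION

In network glasses, the elementary structural units (ESUs) are much stiffer than the joints between them. The lowest vibrations are then coupled librations and translations of nearly undeformed units [1], known as rigid unit modes (RUMs) [2]. Hyper-Raman scattering (HRS) is well suited to their study, since it detects librations that are silent in Raman scattering (RS). This was used to identify the boson peak (BP) of silica [3], whose HRS spectrum was later calculated from first principles [4].

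For $v$-B$_2$O$_3$, the reference analysis is that of Simon *et al.* [5,6]. They described the glass as an assembly of boroxol rings and BO$_3$ triangles, both of symmetry D$_{3h}$, and reached two conclusions on the BP. First, it was assigned by elimination to E″ librations, the A$'_2$ ones being set aside as hard and Raman inactive. Second, after normalization to the ring-breathing line at 808 cm$^{-1}$, it is about 50 times stronger in HRS than in RS. On the basis of a coplanar pair of units, this was tentatively attributed to an enhancement $\mathcal N^2$ from $\mathcal N\sim7$ coherent ESUs. The calculation for a disordered network was left open. Later reviews keep the librational picture [7], and we know of no such calculation for this glass.

Here that problem is treated with variational bounds, in the spirit of the Voigt and Reuss bounds of elasticity [8]. Averages over bond rotations are performed as for polymer chains [9]. The sharpest results use a loop-free (Bethe) network, a common model for glass vibrations [10]. As such a network has a large surface, a bound valid with loops is also given.

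Section II defines the model, and Section III gives the coupling to light. Upper and lower bounds are derived in Sections IV and V. They are applied to the BP in Section VI, and Section VII concludes.

## II. THE STRUCTURAL MODEL

As in Ref. [6], each ring (index 1) is bonded to three triangles (index 2), and conversely. Each bridging oxygen is shared equally between its two units [2]. Lengths are in units of the B–O distance and masses in atomic units, for $^{11}$B. A unit has mass $M$, its bridging oxygens lie at distance $R$ from its center, and its moment of inertia about its normal $\mathbf n$ is $JR^2$:

$$M_1=105,\quad R_1=2,\quad J_1=44.25;\qquad M_2=35,\quad R_2=1,\quad J_2=24 .$$

At each vertex we use the frame $(x,y,z)=(\mathbf e,\mathbf t,\mathbf n)$, where $\mathbf e$ points from the center to the oxygen. A translation $\mathbf T$ and a rotation $\boldsymbol\Omega$ displace vertex $i$ by $\mathbf u_i=\mathbf T+R\,\boldsymbol\Omega\times\mathbf e_i$. The inertia of this motion is

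$$K=MT^2+JR^2\left(\Omega_n^2+\tfrac12\Omega_\parallel^2\right)=\tfrac J3\sum_i u_i^2+(M-J)T^2, \tag{1}$$

where $\boldsymbol\Omega_\parallel$ is the part of $\boldsymbol\Omega$ lying in the plane.

At a bridge, primes denote the other unit. With $\theta$ the B–O–B angle, $c=\cos\theta$ and $s=\sin\theta$, we define the bridge frame $(\mathbf e,\mathbf p,\mathbf q)$ and the dihedral angle $\varphi$ by

$$\mathbf e'=c\,\mathbf e+s\,\mathbf p,\qquad \mathbf t=\mathbf p\cos\varphi+\mathbf q\sin\varphi,\qquad \mathbf n=-\mathbf p\sin\varphi+\mathbf q\cos\varphi .$$

The angle $\varphi'$ is defined likewise. Dihedral angles are taken as independent and uniform, and all strengths are averaged over them. Numerical values are for $\theta=135^\circ$, close to the simulated $134.4^\circ\pm9.2^\circ$ [11].

There are $N$ scattering rings and $N$ scattering triangles. In the *loop-free* case they are any interior units of a finite tree whose surface consists of rings. In a network *with loops*, all units scatter and all oxygens are bridging. The dihedral statistics are then assumed only for the three bridges of each triangle, which lead to three distinct rings.

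A RUM is a motion in which the two units at every bridge give their oxygen the same displacement. For stiff units, the RUMs span the low-frequency band to which Ref. [6] assigns the BP. The weak bending and torsion forces select in this space a basis of modes $\zeta$, orthonormal for the total $K$. Let $\delta\beta_m^\zeta$ be the modulation of the hyperpolarizability of unit $m$. Local-field corrections and the optical wave vector are neglected. The integral of $\omega I(\omega)/[n(\omega)+1]$ over the band, where $n(\omega)$ is the Bose factor, and its incoherent counterpart are then proportional to

$$W=\sum_\zeta\Big|\sum_m\delta\beta^\zeta_m\Big|^2,\qquad W_{\rm inc}=\sum_\zeta\sum_m|\delta\beta_m^\zeta|^2 . \tag{2}$$

Neither depends on the basis, and thus on the weak forces. The coherent enhancement of the band is $W/W_{\rm inc}$.

For any linear function $\ell$ of the displacements, completing the square gives

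$$\sum_\zeta \ell(u^\zeta)^2=\max_{u\in{\rm RUMs}}\,[\,2\ell(u)-K(u)\,]. \tag{3}$$

To obtain $W$, Eq. (3) is summed over the tensor components, which amounts to letting $u$ take tensor values. Releasing constraints gives upper bounds, while any trial RUM gives a lower bound.

## III. HYPER-RAMAN SCATTERING FROM LIBRATING UNITS

### A. Selection rules

The fully symmetric hyperpolarizability of a D$_{3h}$ unit is traceless. We represent such tensors by harmonic cubic polynomials, with the mean square on the unit sphere as squared norm. Three normalized ones are needed:

$$\hat\beta\propto x^3-3xy^2,\qquad B_A\propto3x^2y-y^3,\qquad B_E\propto z(x^2-y^2).$$

The polynomials as written have mean squares $8/35$, $8/35$ and $4/105$. Unit $m$ carries $\beta_m\hat\beta$, with $\beta_1=1$ and $\beta_2=\eta$. A ring consists of three identically oriented BO$_3$ groups, so that bond additivity gives $\eta=1/3$. Scattering by rings alone corresponds to $\eta=0$.

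A small rotation about $\mathbf n$ changes $\hat\beta$ by $3\Omega_nB_A$. A tilt $\epsilon$ that lifts the vertex changes it by $\sqrt{3/2}\,\epsilon B_E$. In terms of the oxygen displacements,

$$\delta\beta_m=\sum_i\mathbf f_i\cdot\mathbf u_i,\qquad \mathbf f=\frac{\beta_m}{3R}\left(3\,\mathbf t\,B_A+\sqrt6\,\mathbf n\,B_E\right). \tag{4}$$

The two terms are the A$'_2$ and E″ channels. We call $W_A$ and $W_E$ the values of $W$ obtained when only one of them, on the rings, is kept.

It follows that $|\delta\beta_m|^2=\beta_m^2(9\Omega_n^2+\frac32\Omega_\parallel^2)$, and

$$W_{\rm inc}=\sum_m\frac{\beta_m^2}{JR^2}\,(9p_A+6p_E). \tag{5}$$

Here $p_A=\sum_\zeta JR^2\Omega_n^2$ and $p_E=\sum_\zeta\frac14JR^2\Omega_\parallel^2$ are the fractions of each type of libration contained in the band. Both equal 1 for a free unit, for which the in-plane libration carries 3/5 of the strength. Neglecting it therefore requires $p_A\ll p_E$.

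The total modulation in Eq. (2) is again traceless, and the isotropic average of such a tensor involves only its norm. The depolarization ratio 2/3 of a single unit [12] thus holds for both channels and for any degree of coherence. The measured values, 0.58 to 0.60 [5,6], point to some additional scattering process. They are not evidence for coherent librations.

### B. Averages over dihedral angles

We use normalized harmonics about $\mathbf e$, defined on the unit sphere by $Y_0\propto5x^3-3x$ and

$$Y_1^c+iY_1^s\propto(5x^2-1)(y+iz),\qquad Y_2^c+iY_2^s\propto x(y+iz)^2,\qquad Y_3^c+iY_3^s\propto(y+iz)^3 .$$

In the frame of the unit,

$$\hat\beta=\sqrt{\tfrac58}\,Y_0-\sqrt{\tfrac38}\,Y_2^c,\qquad B_A=\tfrac14\big(\sqrt{15}\,Y_1^c-Y_3^c\big),\qquad B_E=\sqrt{\tfrac58}\,Y_1^s-\sqrt{\tfrac38}\,Y_3^s. \tag{6}$$

In the bridge frame, with $(y,z)$ along $(\mathbf p,\mathbf q)$, the addition theorem gives the axial harmonic about $\mathbf e'$:

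$$Y_0'=P_3(c)Y_0+\sqrt{\tfrac38}\,s(5c^2-1)Y_1^c+\tfrac{\sqrt{15}}2s^2c\,Y_2^c+\sqrt{\tfrac58}\,s^3Y_3^c . \tag{7}$$

Further, $Y_1'^c=\partial_\theta Y_0'/\sqrt6$, and $Y_1'^s$ follows from Eq. (7) by replacing each $Y_k^c$ with $kY_k^s/(\sqrt6\,s)$ and dropping $Y_0$.

Averaging a tensor-valued vector over rotations about $\mathbf e$ projects it onto three invariants:

$$\mathbf L=\mathbf e\,Y_0,\qquad \mathbf S=(\mathbf p\,Y_1^c+\mathbf q\,Y_1^s)/\sqrt2,\qquad \mathbf p\,Y_1^s-\mathbf q\,Y_1^c .$$

The first two are even under mirrors containing $\mathbf e$, and span the axial components of total angular momenta 2 and 4. The third is odd. By Eqs. (4) and (6), the average of $\mathbf f$ is $w\mathbf S$, with $w^2=125\beta_m^2/(96R^2)$. By Eq. (7), the overlap across a bridge is

$$g=\mathbf S\cdot\mathbf S'=\tfrac18\,(15c^4-6c^2-1). \tag{8}$$

It equals 1 for a straight bridge, which is the constructive interference noticed in Refs. [5,6]. However, it vanishes at $\theta=136.5^\circ$, and $g=-1/32$ at $135^\circ$. Its mean for a Gaussian distribution $134.4^\circ\pm9.2^\circ$ is about 0.001.

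### C. Coherent packets

The $\mathcal N^2$ estimate can first be tested on its own terms. Consider a loop-free packet of any size, librating with $\boldsymbol\Omega_m=a_m\boldsymbol\Omega$ about a common, randomly oriented axis. The amplitudes $a_m$ are arbitrary, for example alternating, but do not depend on the dihedral angles. The intensity is

$$4\Omega^2\sum_{m,m'}a_m\beta_m\,a_{m'}\beta_{m'}\,\Gamma_{mm'},\qquad \Gamma_{mm'}=\langle\hat\beta_m\cdot\hat\beta_{m'}\rangle .$$

Each dihedral average projects onto $Y_0$. Each bridge then contributes a factor $P_3(c)$, and each unit crossed a factor $P_3(-\frac12)=\frac7{16}$. For units $d$ bridges apart, $\Gamma=\frac58P_3(c)^d(\frac7{16})^{d-1}$. A unit has at most $3\cdot2^{d-1}$ such neighbors. Bounding the off-diagonal part of $\Gamma$ by its row sums gives

$$\left|\frac{I}{I_{\rm inc}}-1\right|\le\frac{15\,|P_3(c)|}{8-7|P_3(c)|}, \tag{9}$$

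which is below 0.40 at $135^\circ$. Perfect phase coherence therefore changes the intensity by less than 40%, whatever the size and frequency of the packet. True modes do depend on the dihedral angles, however. The next two sections allow for this in full.

## IV. UPPER BOUNDS

By Eq. (1), the inertia of a ring is at least $(J_1/3)\sum u_i^2$. We use this in Eq. (3) and release the rigidity of the rings. Both steps can only raise the maximum. Every bridging oxygen belongs to exactly one triangle, so the problem separates into independent triangles, with

$$M_*=M_2+J_1=79.25,\qquad J_*=J_2+J_1=68.25 .$$

Let $\mathbf F_i$ be the sum of the ring and triangle couplings (4) at vertex $i$. Maximizing over $\mathbf T$ and $\boldsymbol\Omega$, each triangle contributes

$$\frac{|\sum\mathbf F_i|^2}{M_*}+\frac{|\sum\mathbf F_i\cdot\mathbf t'_i|^2+2\,|\sum(\mathbf F_i\cdot\mathbf n')\,\mathbf t'_i|^2}{J_*}. \tag{10}$$

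Its average contains four types of terms.

(*i*) *One ring.* The coefficient of a single vertex in Eq. (10) is $1/M_*+(0,1,2)/J_*$ along $(\mathbf e',\mathbf t',\mathbf n')$. The vectors $\mathbf t$ and $\mathbf n$ of the ring have mean square projections $(1+c^2)/4$ on both $\mathbf t'$ and $\mathbf n'$. The mean coefficient is thus

$$G=\frac1{M_*}+\frac{3(1+c^2)}{4J_*}=0.02910 .$$

The three vertices of a ring give $\frac54G$, of which $\frac12G$ comes from E″. The same calculation shows that $p_A,\,p_E\le J_1G/3<0.43$ for a ring.

(*ii*) *One triangle.* Its own coupling is a pure rotation pattern, to which it responds with displacements $3\mathbf f_i/J_*$. This gives $15\eta^2/J_*$.

(*iii*) *A ring and a triangle.* The cross term is $(6/J_*)w_1w_2\,g=125\eta g/(32J_*)$ per bridge.

(*iv*) *Two rings on one triangle.* By independence, each ring coupling can be replaced by its mean in the frame of the triangle. This is $w_1g\,\mathbf S'$ plus a multiple of $\mathbf L'$. In the first term of Eq. (10), the product of two such means is a combination of $P_2(-\frac12)=-\frac18$ and $P_4(-\frac12)=-\frac{37}{128}$ with non-negative weights, and can be dropped. In the second term only $\mathbf S'$ contributes, with diagonal value $\frac32w_1^2g^2/J_*$. The cross terms of three vectors are at most twice their diagonal terms. This gives at most $9w_1^2g^2/J_*\le3g^2/J_*$ per ring.

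Collecting these terms, with or without loops,

$$\frac WN\le\frac54G+\frac1{J_*}\left[15\eta^2+\frac{375}{32}\max(\eta g,0)+3g^2\right]. \tag{11}$$

For independently distributed bridging angles, $c^2$ and $g$ are replaced by their means. At $135^\circ$, and for $\eta\ge0$,

$$W/N\le0.03643+0.2198\,\eta^2,\qquad W_E/N\le\tfrac12G+3g^2/J_*<0.0146 . \tag{12}$$

## V. LOWER BOUNDS

### A. Continuation of a displacement along a branch

In a loop-free network, a displacement $\mathbf U$ of a bridging oxygen can be continued as a RUM into the branch behind it. We construct a linear continuation whose mean inertia is at most

$$\mu_\perp U^2+\Delta\,(\mathbf e'\cdot\mathbf U)^2,\qquad \Delta=\mu_\parallel-\mu_\perp, \tag{13}$$

provided $\mathbf U$, in the bridge frame, does not depend on $\varphi'$ or on the angles inside the branch.

The basic step is a *hinge motion*, a rotation about one edge of a unit. It lifts the opposite vertex by $z$ and leaves the other two at rest. By Eq. (1), its inertia is $hz^2$ with $h=(M+2J)/9$, so that $h_1=21.5$. For triangles we replace the out-of-plane inertia by the larger form $(M_2/3)\sum z_i^2$, so that $h_2=35/3$.

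Suppose that a vertex has the in-plane displacement $\mathbf v$, and that Eq. (13) holds for the branch behind it. We add a hinge motion $\xi(\varphi)\,\mathbf n$, chosen to minimize the sum of $h\xi^2$ and Eq. (13). With $a=\mu_\perp+h$, the minimum is

$$\mu_\perp v^2+\frac{a\Delta\,(c\,v_e+s\,v_t\cos\varphi)^2}{a+\Delta s^2\sin^2\varphi}.$$

The optimal $\xi$ is odd in $\varphi$. Hinge motions at different vertices therefore have no cross terms on average. With $b=a+\Delta s^2$, one has $\langle(a+\Delta s^2\sin^2\varphi)^{-1}\rangle=1/\sqrt{ab}$. The mean cost is then $\nu_ev_e^2+\nu_tv_t^2$, where

$$\nu_e=\mu_\perp+\Delta c^2\sqrt{a/b},\qquad \nu_t=\sqrt{ab}-h . \tag{14}$$

Now let $\mathbf U$ enter a unit at one vertex. Its normal component is absorbed by a hinge motion. Its in-plane component is carried by the in-plane rigid motion of least cost, the other two vertices being charged $\nu_e$ and $\nu_t$.

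Charging all three vertices would give a symmetric body with $\tilde M=M+\frac32(\nu_e+\nu_t)$ and $\tilde J=J+3\nu_t$. Its effective masses at a vertex are $\tilde M$ radially and $\tilde M\tilde J/(\tilde M+\tilde J)$ tangentially. Removing the charge on the entry vertex and averaging over $\varphi'$ reproduces Eq. (13), with

$$\mu_\parallel=\tilde M-\nu_e,\qquad \mu_\perp=\frac12\left(\frac{\tilde M\tilde J}{\tilde M+\tilde J}-\nu_t+h\right). \tag{15}$$

Table I gives a closed set of upper bounds. Inserting the $\mu$ of one row in Eq. (14) yields at most the $\nu$ of the other row. Inserting these in Eq. (15) yields at most the $\mu$ of that same row. A free vertex costs nothing, so induction from the surface proves Eq. (13) for every branch.

**TABLE I.** Bounds on the effective masses at $\theta=135^\circ$. The $\mu$ refer to a branch beginning with the unit indicated.

| Unit | $h$ | $\nu_e$ | $\nu_t$ | $\mu_\parallel$ | $\mu_\perp$ |
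|---|---|---|---|---|---|
| Ring | 21.5 | 103 | 79 | 275 | 52 |
| Triangle | 35/3 | 120 | 94 | 236 | 41.2 |

### B. Librational content of the band

Rotate one unit by $R\Omega_n=1$ and continue its three vertex displacements. The mean inertia is at most $J+3\nu_t$. Equation (3) then gives $p_A\ge J/(J+3\nu_t)$.

For an out-of-plane libration, we multiply the displacement of each vertex by $1+\xi(\varphi)$, with $\langle\xi\rangle=0$. The added cost per unit squared displacement is

$$\big\langle(1+\xi)^2(a+\Delta s^2\sin^2\varphi)\big\rangle-h .$$

Taking $1+\xi$ inversely proportional to the second factor gives $\sqrt{ab}-h=\nu_t$. Hence $p_E$ obeys the same bound as $p_A$. For rings, together with Section IV,

$$0.157<p_A<0.43,\qquad 0.157<p_E<0.43 . \tag{16}$$

The in-plane librations are thus not hard. A finite part of them lies in the RUM band, because the displacement $\mathbf t$ is generally out of the plane of the neighbor, which yields by hinging. Including the triangles, Eq. (5) gives

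$$\frac{W_{\rm inc}}N\ge\frac{15}{4\times281.25}+\frac{15\eta^2}{306}\ge0.01333+0.04901\,\eta^2 . \tag{17}$$

### C. Coherent strength of the in-plane librations

It remains possible that interference cancels the A$'_2$ signal. To exclude this, we let every scattering ring rotate by the tensor-valued angle $R\Omega_n=\kappa B_A$. Its oxygens are given the displacements $\kappa\mathbf U$, with

$$\mathbf U=\mathbf t\,B_A+\mathbf n\,\xi,\qquad \xi=\tfrac65\sin\varphi\cos\varphi\;B_A-\tfrac{\sqrt6}4\sin\varphi\;Y_2^c . \tag{18}$$

Here the $Y$ refer to the bridge frame, in which

$$4B_A=\sqrt{15}\,(Y_1^c\cos\varphi+Y_1^s\sin\varphi)-(Y_3^c\cos3\varphi+Y_3^s\sin3\varphi).$$

Each displacement is continued into its branch, and all these motions are added. The sum is a RUM. The hinge motion at a bridge, together with the continuation, will be called a *wave*.

The choice (18) has two properties. First, $\xi$ has zero mean in the frame of the ring, where $B_A$ is fixed and $Y_2^c$ varies as $2\varphi$. Second, $\mathbf U$ has zero mean in the frame of the triangle. Indeed, its average over $\varphi$ is

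$$80\,\langle\mathbf U\rangle=\mathbf p\,\big(7\sqrt{15}\,Y_1^c+10\sqrt6\,Y_2^c-3Y_3^c\big)+\mathbf q\,\big(13\sqrt{15}\,Y_1^s-3Y_3^s\big),$$

while at $135^\circ$ Eq. (7) gives

$$\begin{aligned}
8Y_0'&=\sqrt2\,Y_0+3\sqrt3\,Y_1^c-\sqrt{30}\,Y_2^c+\sqrt5\,Y_3^c,\\
16Y_1'^c&=-6\sqrt3\,Y_0+7\sqrt2\,Y_1^c+2\sqrt5\,Y_2^c-\sqrt{30}\,Y_3^c,\\
8Y_1'^s&=3Y_1^s-2\sqrt{10}\,Y_2^s+\sqrt{15}\,Y_3^s .
\end{aligned}$$

The projection on $\mathbf L'$ is proportional to $63-60-3=0$. That on $\mathbf S'$ is proportional to $\frac92\sqrt{30}\,c+\frac92\sqrt{15}=0$. That on the odd invariant vanishes by mirror symmetry.

Consequently, in the frame of any unit, a wave averages to zero over the two angles of the bridge that launches it. The waves do not contribute to $\ell$ in Eq. (3), and they are orthogonal on average to the ring rotations.

They are also orthogonal to each other. Consider two waves on a given unit, and take the launching bridge that is farther from it. If this is not one of the unit's own bridges, the other wave does not depend on its angles, and the product averages to zero. Otherwise both bridges belong to the unit. On a ring, the two waves are then independent hinge motions. On a triangle, their in-plane parts are independent. For the out-of-plane part, the first argument applies at each vertex separately, since the form $(M_2/3)\sum z_i^2$ does not couple the vertices.

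The costs of the waves therefore add. Since $B_A$ is orthogonal to $Y_2^c$, Eq. (18) gives

$$\langle|\xi|^2\rangle=\tfrac9{50}+\tfrac3{16},\qquad \langle|\mathbf e'\cdot\mathbf U|^2\rangle=s^2\left(\tfrac{29}{100}+\tfrac9{64}\right).$$

By Eq. (13) and Table I, each wave costs at most $\kappa^2$ times

$$41.2+62.7\times0.3675+97.4\times0.430625<106.2 .$$

Per ring, $\ell=3\kappa/R_1$ and $K\le\kappa^2(J_1+3\times106.2)$. Optimizing $\kappa$,

$$W_A/N\ge\frac{9}{4\times362.85}>0.0062 . \tag{19}$$

The same trial gives this lower bound for the full strength $W/N$.

### D. Networks with loops

The continuation is not available when loops are present, but a weaker bound follows from constraint counting [13]. There are $12N$ coordinates and $9N$ constraints, hence at least $3N$ RUMs.

Let $Q_1$ and $Q_2$ be the sums of $p_A+2p_E$ over rings and over triangles. Let $X$ be the projector on the RUMs, restricted to the mass-weighted translations. Then $0\le X\le1$ and ${\rm Tr}\,X\ge3N-Q_1-Q_2$.

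Let $\Lambda$ be the matrix of $\sum_{\rm bridges}|\mathbf T-\mathbf T'|^2$ in the same coordinates. Its eigenvalues, each threefold, are $[2\pm\sqrt{1+\sigma^2/3}\,]/35$. Here $\sigma$ runs over the $N$ singular values of the ring–triangle connectivity matrix. The mean of $\sigma^2$ is 3, so the mean of the square root is at most $\sqrt2$. The negative eigenvalues of $\Lambda-1/35$ thus sum to at least $-3N(\sqrt2-1)/35$, and

$$35\,{\rm Tr}(X\Lambda)\ge3(2-\sqrt2)N-Q_1-Q_2 .$$

In a RUM, $\mathbf T-\mathbf T'=\mathbf r'-\mathbf r$, with $\mathbf r=R\,\boldsymbol\Omega\times\mathbf e$. Summed over modes and bridges, $r^2$ gives $3Q_1/J_1$ for rings and $r'^2$ gives $3Q_2/J_2$ for triangles. Since $|\mathbf r-\mathbf r'|^2\le\frac{13}4r^2+\frac{13}9r'^2$,

$${\rm Tr}(X\Lambda)\le13Z,\qquad Z=Q_1/59+Q_2/72 .$$

One has $Q_1+Q_2\le72Z$. For $\eta=1/3$, Eq. (5) gives $W_{\rm inc}\ge Z$. Therefore

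$$W_{\rm inc}/N\ge3(2-\sqrt2)/527>0.00333 . \tag{20}$$

## VI. THE BOSON PEAK

For $\eta=1/3$, Eqs. (12), (17) and (20) give the first main result:

$$\frac W{W_{\rm inc}}<3.3\quad\text{(loop-free)},\qquad \frac W{W_{\rm inc}}<19\quad\text{(with loops)}. \tag{21}$$

The loop-free bound is below 2.8 if only rings scatter, and below 4.5 for every $\eta\ge0$.

An enhancement of 50 for the band is thus excluded, whatever the weak forces. In the loop-free network it could occur only in a frequency window holding less than 7% of $W_{\rm inc}$. The measured RS and HRS peaks have nearly the same shape [6], which does not suggest such a narrow effect.

Equations (12) and (19) give the second main result, for the loop-free network:

$$W_A>0.42\,W_E . \tag{22}$$

The channel omitted in Refs. [5,6] is thus comparable to the one retained. Its silence in RS does not rule it out, since a single RUM generally contains both types of libration.

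The in-plane channel can even dominate. Suppose that the dihedral angles are such that $\mathbf n'=\pm\mathbf t$ at every bridge, which is locally possible for any $\theta$. The ring rotations of Section V C are then absorbed entirely by hinge motions of the triangles, so that $W_A/N\ge9/[4(J_1+M_2)]>0.028$. Bounding the dressed inertia of Section IV below by $(J_*/3)\sum u_i^2$ gives $W_E/N\le3/(2J_*)<0.022$. This holds with or without loops.

The observed factor 50 then needs another explanation. What follows is an estimate, not a proof. The HRS reference line at 808 cm$^{-1}$ is traceless, like the librations. The RS reference line is mostly isotropic, and librations do not modulate the isotropic polarizability. With the measured $I_{\rm VH}/I_{\rm VV}=1/23$ [6], the anisotropic part is only $\frac43\times\frac1{23}\approx\frac1{17}$ of the VV line.

If the factor 50 refers to VV spectra, normalizing to that part reduces it to about 3. Free librators already give $15/12$, since the Raman analogue of $9p_A+6p_E$ is $12p_E$. This assumes that breathing modulates the two traceless tensors by the same relative amount, which is not known.

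Part of the remainder may come from destructive interference in RS. The anisotropic polarizability of a unit can be written $\alpha_m\sum_i[\mathbf e_i\mathbf e_i]$, where brackets denote the symmetric traceless part. Since $R\,\delta\mathbf e_i=\mathbf u_i-\mathbf T$ and $\sum_i\mathbf e_i=0$, every RUM of a fully connected network obeys

$$\delta\alpha=2\sum_{\rm bridges}\left[\left(\frac{\alpha}{R}\,\mathbf e+\frac{\alpha'}{R'}\,\mathbf e'\right)\mathbf u\right]. \tag{23}$$

For identical units the coupling at each bridge is proportional to $\cos(\theta/2)$, and the whole band is Raman silent when the bridges are straight. This extends the cancellation found in Refs. [5,6] for one coplanar pair to arbitrary dihedral angles and topology.

## VII. CONCLUSION

The hyper-Raman strength of the rigid-unit band of $v$-B$_2$O$_3$ has been bounded on both sides for a disordered network of rings and triangles. The librational origin proposed by Simon *et al.* is retained, with two corrections. The large coherent enhancement does not survive bent bridges and free dihedral angles. In addition, in-plane librations of rings belong to the band and scatter comparably to the out-of-plane ones.

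These results are bounds on band-integrated strengths within the rigid-unit model. They do not give the line shape, nor do they decide which channel is larger for free dihedral angles. Equation (22) is proved only without loops. A simulation of the real glass could test both corrections directly, by projecting its low-frequency modes on the two terms of Eq. (4).
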